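\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\newcommand{\homo}{{\mathrm H}}
\newcommand{\Sph}{{\mathbb S}^3}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\A}{{\mathcal A}}
\newcommand{\E}{{\mathcal E}}
\newcommand{\wM}{\widetilde M}
\newcommand{\Int}{\operatorname{int}}

\begin{document}
\title{Embedding infinite cyclic covers of link spaces into 3-space is undecidable}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Extending a question of Stallings about knots, Jiang, Ni, Wang and Zhou asked which infinite cyclic covers of compact 3-manifolds embed into compact 3-manifolds. We show that no algorithm decides this. The problem is in fact $\Sigma^1_1$-complete, so it has no arithmetical criterion either. The same is true for embeddings into $\Sph$, and both statements hold already for exteriors of links with a fixed number of components.

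The proof attaches a link to each counter automaton. If the automaton has a run which accepts infinitely often, the cover embeds into $\Sph$. If not, it embeds into no compact 3-manifold, although all its compact subsets embed into $\Sph$.

We also obtain a cover which embeds into $\Sph$ but never so that a power of the deck transformation extends, and one which embeds into $\Sph$ but not computably.

\vskip 0.2 true cm

{\it Keywords:} Embedding; Infinite cyclic coverings; Links; Undecidability.

{\it MSC:} 57M10, 57K10, 57K30, 03D35
\end{abstract}

\begin{center}{\bf \S 1. Introduction}\end{center}

We work with oriented PL manifolds, and $N(\cdot)$ stands for a regular neighborhood. An embedding is any homeomorphism onto a subspace. It need not be proper or tame, and its target may be non-orientable.

A compact connected 3-manifold $M$ and a primitive class $\phi\in\homo^1(M;\Z)$ determine an infinite cyclic cover $\wM$, with deck transformation $\tau$. For the exterior of a fibred knot this cover is the product of the fibre with a line, so it lies in $\Sph$. Jiang, Ni, Wang and Zhou \cite{JNWZ} studied the following two questions, the first of which is attributed to Stallings.

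{\bf Question 1.} {\it For which non-fibred knots does the infinite cyclic cover of the exterior embed into $\Sph$?}

{\bf Question 2.} {\it For which pairs $(M,\phi)$ does $\wM$ embed into some compact 3-manifold?}

They found infinitely many non-fibred genus 1 knots whose covers embed into $\Sph$ and infinitely many whose covers do not. For these knots they proved that if an embedding exists, then there is one for which $\tau$ extends over $\Sph$. For Question 2 they gave a homological obstruction. Gordon \cite{G2} then showed that the cover of the untwisted Whitehead double of a non-trivial knot embeds into no compact 3-manifold, and Yang \cite{Y} found further knots of this kind.

For {\it compact} 3-manifolds, embeddability into $\Sph$ is decidable \cite{MSTW}, though NP-hard \cite{MRST}. Since $\wM$ repeats a single compact block, one might expect Question 2 to have an effective answer too. We show that it has none, even in the following setting.

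{\bf Definition 1.1} Let $L\subset\Sph$ be a link with a distinguished component $k$, and let $\widetilde E(L)$ be the infinite cyclic cover of the exterior $E(L)$ given by linking number with $k$. Extending the terms of \cite{JNWZ} to links, we say that $L$ has {\it Property $IE$} if $\widetilde E(L)$ embeds into $\Sph$, and {\it Property $DIE$} if the embedding can be chosen so that $\tau$ is the restriction of a homeomorphism of $\Sph$.

The paper is arranged as follows.

In \S 2 we construct a link $L(\A)$ from a counter automaton $\A$. The boundary of its cover contains infinitely many tori, and Dehn fillings of these tori can spell out a run of $\A$. The rules of $\A$ are written on a periodic family of knots, along which trefoil exteriors are spliced in.

In \S 3 we turn a run which accepts infinitely often into an embedding into $\Sph$. In \S 4 we recover such a run from an arbitrary embedding into an arbitrary compact 3-manifold. Together these give Theorem 4.4, on which everything else rests.

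In \S 5 we deduce the main result, Theorem 5.2: {\it there is an integer $c$ such that, for $c$-component links $L$, both Property $IE$ and the embeddability of $\widetilde E(L)$ into some compact 3-manifold are $\Sigma^1_1$-complete.} Recall that a set of integers is $\Sigma^1_1$ if it can be defined by ``there is a function $\N\to\N$ such that'' followed by an arithmetical condition, and is $\Sigma^1_1$-complete if moreover every such set reduces to it by a computable map. A complete set is neither computable nor arithmetical. The phrase ``there is an embedding'' is itself of this form, so no criterion for Question 2 can be logically simpler than the question.

\S 6 gives three examples. The first shows that for links Property $IE$ does not imply Property $DIE$, in contrast with [JNWZ, Theorem 3.4].

{\bf Comments.}

1. Our runs are stored in boundary tori on which $\phi$ vanishes. So the results say nothing about Question 1 itself, or about closed $M$. We have not tried to make $c$ small, and we do not know whether $c=2$ is possible.

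2. The idea of representing variables by Dehn fillings and clauses by Borromean rings is due to de Mesmay, Rieck, Sedgwick and Tancer \cite{MRST}. The clause knots of \S 2.2 are a variant of it.

3. The application of Haken finiteness to infinitely many spliced knot exteriors in Lemma 4.2 follows Gordon \cite{G2}. The chain knots of \S 2.3 were suggested by the non-embeddable contractible manifold of Kister--McMillan \cite{KM} and Haken \cite{Hk}.

4. That recurrence conditions lead to $\Sigma^1_1$-complete problems is well known; see Harel \cite{Hr}. Lemma 5.1 only puts this in the form we need.

\begin{center}{\bf \S 2. A construction of links from counter automata}\end{center}

{\bf \S 2.1. Counter automata}

An {\it automaton} $\A$ with $r\ge1$ counters is a finite directed graph, with edge set $\E$, together with the following data. Each edge $e$ has an increment $\delta(e)\in\{-1,0,1\}^r$. It may carry one {\it test} ``$x_i=w$'', where $1\le i\le r$ and $w\in\Z$. It may be marked {\it accepting}. An edge with zero increment and no test is {\it inert}.

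A {\it run} is an infinite directed path $e_0,e_1,\dots$ together with vectors $x(0),x(1),\ldots\in\Z^r$ such that $x(n+1)=x(n)+\delta(e_n)$ and $x(n)$ satisfies the test of $e_n$, if there is one. Neither the initial vertex nor $x(0)$ is prescribed. A run is {\it recurrent} if infinitely many $e_n$ are accepting.

Before building a link we always modify $\A$ in two ways. First replace each edge by a path of six edges, of which the first inherits its data and the others are inert and non-accepting. Then add a new vertex with a loop $\iota$ and with an edge to every other vertex, all inert and non-accepting. This does not affect the existence of a recurrent run, and it gives:

(A1) Along any directed path, the positions of the non-inert edges are congruent modulo 6.

(A2) The path of any run extends to a path $(e_n)_{n\in\Z}$ with $e_n$ inert for all $n<0$.

\vskip 0.2 true cm
{\bf \S 2.2. Clause knots and splicing}

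A framed knot in a 3-manifold $W$ is {\it trivial} if it bounds a disk which induces its framing. A null-homologous framed knot has a self-linking number, and this number is zero if the knot is trivial.

Let $s$ and $f$ be disjoint framed knots in $\Int W$, joined by an arc which we call the {\it arm}. A regular neighborhood $H$ of this graph is a boundary connected sum of $N(s)$ and $N(f)$. Take the annuli along $s$ and $f$ given by the framings, and push a finger of the second along the arm until its tip is plumbed to the first. The result is a once-punctured torus $F$, and we may identify $(H,F)$ with $(F\times[-1,1],F\times 0)$. The longitudes of $N(s)$ and $N(f)$ are push-offs of the two core curves of $F$ to opposite sides. We call $K(s,f)=\partial F$ a {\it clause knot}.

{\bf Lemma 2.1} {\it (1) If the longitude of $s$ or of $f$ on $\partial H$ bounds a disk $\Delta$ whose interior misses $H$, then $K(s,f)$ bounds a disk in $H\cup N(\Delta)$.

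(2) Let $\Omega\subset\Int W$ be a ball which meets $H$ in $N(f)$ and an adjacent segment of the thickened arm. Suppose $f$ is unknotted in $\Omega$, with self-linking number $y$. If $y=0$, then $K(s,f)$ bounds a disk in $H\cup\Omega$. If $y\ne0$, then $K(s,f)$ bounds a disk in $W$ if and only if $s$ is trivial in $W$.}

\begin{proof} (1) The disk $\Delta$ extends to a compressing disk for $F$ along a core curve. Compressing $F$ gives a disk.

(2) Write $K=K(s,f)$. The solid torus $Q=N(H\cup\Omega)$ has core $s$; let $\mu,\ell$ be its meridian and framing longitude. Retracting the arm in $\Omega$, and dragging $f$ with it, makes $f$ a small round circle at the end of a straight arm. So (1) applies if $y=0$. It also applies if $s$ is trivial, since $\ell$ then bounds a disk outside $Q$.

Assume from now on that $y\neq0$. Let $Q(\sigma)=Q\cup Q'$, where $Q'$ is a solid torus with meridian $\sigma\subset\partial Q$. We claim that if $K$ bounds a disk in $Q(\sigma)$, then $\sigma=\ell$.

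Indeed, $F$ is then not $\pi_1$-injective in the exterior of $K$, so it compresses. If it compresses along a boundary-parallel curve we obtain a torus, which compresses again because $\pi_1Q(\sigma)$ is cyclic. In both cases there is a non-zero class $\eta=ps+qf\in\homo_1(F)$ one of whose push-offs $\eta^\pm$ is zero in
$$\homo_1(Q(\sigma)-F)=\homo_1(Q')\oplus\Z\mu_f,$$
where $\mu_f$ is a meridian of $f$. With a suitable naming of the two sides,
$$\eta^+=p\ell+(qy\pm p)\mu_f,\qquad \eta^-=p\ell\pm q\mu+qy\,\mu_f .$$
If $\eta^+=0$, then $qy\pm p=0$, so $p\ne0$. If $\eta^-=0$, then $q=0$, so again $p\ne0$. Either way $p\ell=0$ in $\homo_1(Q')$, which proves the claim.

It follows that $K$ lies in no ball in $Q$. For $K$ is unknotted in $Q(\ell)=\Sph$, so it would bound a disk in that ball, and hence in every $Q(\sigma)$. Thus $K$ bounds no disk in $Q$, and $\partial Q$ is incompressible in $Q-K$.

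Now let $K$ bound a disk in $W$. An innermost circle argument gives a compressing disk $\Delta$ for $\partial Q$ outside $Q$, say of slope $\sigma$. Then $Q\cup N(\Delta)$ is a punctured $Q(\sigma)$. Its boundary is a sphere, so $K$ bounds a disk in it. By the claim $\sigma=\ell$, that is, $s$ is trivial.
\end{proof}

Let $K$ be a null-homologous knot with meridian $\mu_K$ and Seifert longitude $\lambda_K$. To {\it splice} along $K$ is to replace $N(K)$ by a trefoil exterior $G_K$, whose meridian is glued to $\lambda_K$ and whose longitude is glued to $\mu_K$. Note that $\mu_K$ is null-homologous in $G_K$, as it was in $N(K)$. Splicing a ball along an unknot gives a ball again.

{\bf Lemma 2.2} {\it Let $U\subset\Sph$ be open, and let $K_1,K_2,\dots$ be a locally finite family of disjoint knots in $U$. Suppose that each $K_j$ bounds a disk $D_j\subset\Sph$ which misses $K_1,\dots,K_{j-1}$, and that each compact subset of $U$ meets only finitely many $D_j$. Then the manifold $U^*$ obtained from $U$ by splicing along all the $K_j$ embeds into $\Sph$. If $U=\Sph$, then $U^*\cong\Sph$.}

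\begin{proof} Choose the $N(K_j)$ and balls $B_j=N(D_j)\supset N(K_j)$ so thin that $B_j$ misses $N(K_i)$ for $i<j$, and the $B_j$ are locally finite in $U$. Let $X_j$ be $\Sph$ spliced along $K_1,\dots,K_j$. Then $B_j\subset X_{j-1}$, and there is a homeomorphism $\psi_j:X_j\to X_{j-1}$ which is the identity off $B_j$.

For all large $j$, a given compact subset of $U^*$ lies in $X_j$ and is fixed by $\psi_j$. So the maps $\psi_1\circ\dots\circ\psi_j$ stabilize on compact sets to a continuous injection $U^*\to\Sph$. By invariance of domain this is an open embedding. If $U=\Sph$, then $U^*$ is compact and the embedding is onto.
\end{proof}

{\bf \S 2.3. The link $L(\A)$}

Step 1. Let $k_0$ be the connected sum of $r$ trefoils, with fibre $S$. We choose the monodromy $h$ to preserve each of $r$ disjoint once-punctured tori $S_1,\dots,S_r\subset\Int S$, and to be the identity on the remaining planar surface $P$. On $S_i$ the map $h^6$ is isotopic to a Dehn twist about $\partial S_i$, so it fixes the isotopy class of every closed curve in $S_i$. We have
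$$E(k_0)=(S\times\R)/\tau,\qquad \tau(x,t)=(h(x),t+1),$$
and the lines $\{x\}\times\R$ with $x\in P$ cover meridians of $k_0$. We call $t$ the {\it height}. Choose simple closed curves $a_i,b_i\subset S_i$ meeting once.

The objects described below have {\it level} $0$. Their images under $\tau^n$ have level $n$, and get a subscript $n$ when necessary.

Step 2. We describe a $\tau$-invariant link $V\subset S\times\R$. It has components of two kinds.

{\it Rings.} Number the edges of $\A$ so that the non-accepting ones come first. Take a small ball $\Omega\subset P\times(0,1)$ and identify it with a large round ball in $\R^3$. For the $j$-th edge $e$ let $v_e\subset\Omega$ be the ring $\{(\cos\alpha,\sin\alpha,j)\}$. If $I$ is a set of consecutive edges, an {\it $I$-oval} is the boundary of a thin convex disk which lies in a half-plane bounded by the third axis, meets $v_e$ once for each $e\in I$, and misses the other rings. We call this its {\it flat disk}. Different ovals are put in different half-planes, and an oval is framed by its flat disk unless we say otherwise.

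Twisting along the horizontal disks bounded by the rings shows:
\begin{quote}
(2.1) After $-1/y_e$ surgery on each $v_e$, where $y_e\in\Z$, the ball $\Omega$ is still a ball. An $I$-oval is still unknotted, and its self-linking number has increased by $\sum_{e\in I}y_e$.
\end{quote}

{\it Cables.} Let $C_i^+$ and $C_i^-$ be thin neighborhoods of $a_i\times\{1/2\}$ and $a_i\times\{3/4\}$. On the boundary of such a solid torus $C$ let $\mu$ be the meridian and $\ell$ the longitude given by the fibre. Let $z_i^\pm\subset C_i^\pm$ be the cable knot of class $2\ell\pm\mu$ on a smaller concentric torus. For such a cable $z$, the group $\homo_1(C-z)$ is free on $\mu_z$ and $\ell$, and $\mu=2\mu_z$. Slopes on $z$ refer to the longitude homologous to $2\ell$. If $C(p/q)$ is the result of $p/q$ surgery on $z$, then
$$\homo_1(C(p/q),\partial C)=\Z/\gcd(2,p),\qquad p\mu+4q\ell=0\ \text{ in }\homo_1(C(p/q)).\eqno(2.2)$$

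The slope $\pm1$ has distance one from the cabling slope $\pm2$ of $z_i^\pm$. So $C_i^\pm(\pm1)$ is a solid torus with meridian $\mu\pm4\ell$; see [G1, \S 7]. This surgery therefore amounts to cutting along a fibre and regluing by $\theta_i^{\pm1}$, where $\theta_i$ is the fourth power of a Dehn twist about $a_i$. We fix the direction of $\theta_i$ so that after the surgery a curve $\xi$ above $C_i^\pm$ is isotopic to $\theta_i^{\pm1}(\xi)$ below it.

For an edge $e$ define the slope $\sigma_i^\pm(e)$ on $z_i^\pm$ to be $\pm1$ if $\delta_i(e)=\pm1$, and $\infty$ otherwise. If $e$ carries the test $x_i=w$, its {\it test curve} is
$$c_e=\theta_i^{-w}(b_i)\times\{t_e\},$$
framed by the fibre. Here the $t_e\in(0,1/4)$ are distinct.

{\bf Lemma 2.3} {\it Let $e_n,\dots,e_{n'}$ be a directed path whose first and last edges carry the tests $x_i=w$ and $x_i=w'$, and put $d=\sum_{n\le j<n'}\delta_i(e_j)$. For $n\le j<n'$ do surgery of slope $\sigma_i^\pm(e_j)$ on $\tau^jz_i^\pm$, and slide $\tau^{n'}c_{e_{n'}}$ down the resulting product to the fibre of $\tau^nc_{e_n}$. Then the two curves have algebraic intersection number $\pm4(w+d-w')$, and they are isotopic if this number is zero.}

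\begin{proof} We may assume $n=0$. By (A1), $n'$ and the levels of the non-trivial surgeries are multiples of 6, so $h$ plays no role. The two curves are then $\theta_i^{-w}(b_i)$ and $\theta_i^{d-w'}(b_i)$.
\end{proof}

Step 3. We need one more framed knot. Take a disk $D\subset P$ with $D\times\R$ disjoint from $\Omega$. The core of the solid torus $(D\times\R)/\tau$ is a meridian of $k_0$, so its untwisted Whitehead double $\bar\gamma$ is unknotted in $\Sph$. Give $\bar\gamma$ the zero framing and lift it to $\gamma\subset D\times(-1,2)$. The linking numbers in $D\times\R$ of a framing push-off of $\gamma$ with all the translates $\tau^j\gamma$ add up to zero. Now $\gamma$ clasps $\tau\gamma$ and $\tau^{-1}\gamma$ once each, with the same sign, and no other translate. So $\gamma$ has self-linking number $\pm2$.

The {\it constraint knots} of level 0 are the following. Each oval mentioned is a new one.

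\begin{itemize}
\item The {\it choice knot} $K(\gamma,f)$, where $f$ is an $\E$-oval, framed to have self-linking number $-1$.

\item For each ordered pair of edges $(e,e')$ such that $e'$ does not begin where $e$ ends, a {\it succession knot} $K(\tau s,f)$. Here $s$ is an $\{e'\}$-oval and $f$ is an $\{e\}$-oval.

\item For each edge $e$ and each cable $z_i^\pm$, a {\it slope knot} $K(s,f)$. Here $f$ is an $\{e\}$-oval, and $s$ is a curve of slope $\sigma_i^\pm(e)$ on a torus in $C_i^\pm$ parallel to $\partial N(z_i^\pm)$, framed by that torus. Different edges use disjoint tori.

\item For each edge $e$ with a test, a {\it test knot} $K(c_e,f)$, where $f$ is an $\{e\}$-oval.

\item The {\it chain knot} $J$. Take another small ball $\Omega'\subset P\times(0,1)$, away from $\Omega$ and $D\times\R$. In it take an unknot $f'$ with self-linking number $1$, and a small meridian $g$ of $f'$. The small disk bounded by $g$ frames $g$, and is also called a flat disk. Let $f$ be an oval for the set of all non-accepting edges. Put
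$$s=K(\tau^{-1}g,f),\qquad J=K(s,f'),$$
where $s$ has its Seifert framing.
\end{itemize}

The {\it body} of a constraint knot is its handlebody $H$. For $J$ it is the union of the two handlebodies, and the second arm leaves the first handlebody at once and does not return. We choose the arms so that the following hold.

(B1) The bodies of all levels are pairwise disjoint and miss $V$. Those of level 0 lie in $S\times(-1,2)$.

(B2) An arm enters a translate of $\Omega$, $\Omega'$ or $C_i^\pm$ only if it has an end there, and then meets it in one segment. No arm meets the interior of a flat disk. The arm of a slope knot stays outside the torus carrying its curve $s$.

(B3) Only the bodies of slope knots and test knots leave $P\times\R$. Such a body of level 0 meets just one $S_i\times\R$, and does so at heights in $(0,1)$. There the arm of a test knot stays below its test curve.

Applying Lemma 2.1 (1), twice in the case of $J$, we get:
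\begin{quote}
(2.3) If one of the framed knots used in a constraint knot is framed by a flat disk, then the constraint knot bounds a disk arbitrarily near the union of its body and that flat disk.
\end{quote}

Step 4. Remove $\Int N(V)$ from $S\times\R$ and splice along the constraint knots of all levels. Call the result $\wM$, and put $M=\wM/\tau$.

{\bf Proposition 2.4} {\it $M$ is the exterior of a link $L(\A)\subset\Sph$ with $|\E|+2r+1$ components, and $\wM=\widetilde E(L(\A))$. The link can be computed from $\A$.}

\begin{proof} Project everything to $E(k_0)\subset\Sph$. Since $\bar\gamma$ is trivial in $\Sph$, the image of the choice knot is an unknot by Lemma 2.1 (2). Every other constraint knot uses an oval framed by its flat disk, so by (2.3) its image bounds a disk missing the images of the remaining ones. List the choice knot first. By Lemma 2.2, splicing $\Sph$ along all these knots gives $\Sph$ again.

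In the new sphere $k_0$ becomes a knot $k$. Let $L(\A)$ be the union of $k$ and the image of $V$; its exterior is $M$. Splicing does not change linking numbers, and $\homo_1(G_K)$ is generated by $\lambda_K$, which has linking number zero with $k_0$. So $\wM$ is the cover given by linking number with $k$. All the steps can be carried out on triangulations, and a diagram of the link can then be found by search.
\end{proof}

\begin{center}{\bf \S 3. A recurrent run gives an embedding into $\Sph$}\end{center}

{\bf Proposition 3.1} {\it If $\A$ has a recurrent run, then $L(\A)$ has Property $IE$.}

\begin{proof} Extend the path of the run to $(e_n)_{n\in\Z}$ by (A2). Call a test curve, test knot or slope knot of level $n$ {\it active} if it belongs to the edge $e_n$.

{\bf Step 1.}\; We fill the tori.

At each level $n$ do $-1$ surgery on the ring of $e_n$, trivial surgery on the other rings, and surgery of slope $\sigma_i^\pm(e_n)$ on the cables. Let $U$ be the manifold obtained in this way from $\Int S\times\R$. It contains all the constraint knots. The result $U^*$ of splicing along them contains $\Int\wM$, and $\wM$ embeds into its own interior. So it suffices to embed $U^*$.

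The surgeries on rings only replace balls by balls, and those on cables are twists inside the $S_i\times\R$. Hence $U$ is again a product $\Int S\times\R$. The run satisfies all its tests, so by Lemma 2.3 all active test curves in $S_i\times\R$ project to a single isotopy class $\beta_i$ of non-separating curves in $S_i$. If there are none, take any such class.

Identify $S$ with a punctured genus $r$ Heegaard surface of $\Sph$ so that $\beta_1,\dots,\beta_r$ bound disks in the upper handlebody, and identify $\R$ with the open interval of a bicollar. Now $U$ is an open subset of $\Sph$. An active test curve at height $t$ bounds a disk in $\Sph$ which meets $U$ in a vertical annulus in $S_i\times[t,\infty)$.

{\bf Step 2.}\; We choose a disk $D_K\subset\Sph$ for each constraint knot $K$, and sort the knots into four classes. Let $n$ be the level of $K$.

Class 1: the choice knots. By (2.1) the oval of $K$ now has self-linking number $-1+1=0$. Lemma 2.1 (2) gives a disk in the union of the body and the surgered ball $\Omega_n$. It meets no other choice knot.

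Class 2: the active test knots, and the chain knots $J_n$ with $e_n$ non-accepting. For a test knot apply Lemma 2.1 (1) to the disk from Step 1. By (B3), $D_K$ meets only slope knots and test knots, and any other active test knot that it meets has level greater than $n$. For $J_n$ apply (2.3) to the flat disk of $g_{n-1}$. Then $D_K$ meets no other constraint knot except $J_{n-1}$.

Class 3: the active slope knots. The curve $s$ of $K$ is now a meridian of the solid torus bounded by its torus. Apply Lemma 2.1 (1) to a meridian disk. By (B2), the other constraint knots met by $D_K$ are inactive slope knots.

Class 4: all the rest. Each of these uses an oval whose flat disk meets only rings with trivial surgery, and so survives in $U$. This is clear for inactive slope and test knots, and for $J_n$ with $e_n$ accepting. For the succession knot of $(e,e')$ it holds because $(e,e')\ne(e_n,e_{n+1})$. Now (2.3) gives a disk which meets no other constraint knot.

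The part of $D_K$ in $U$ lies above height $n-1$. Except for active test knots it lies below height $n+2$, and active test knots have $n\ge0$. So each compact subset of $U$ meets only finitely many $D_K$.

{\bf Step 3.}\; We order the knots.

Write $K\prec K'$ if $K'\ne K$ and $K'$ meets $D_K$. By Step 2, each $K'$ has finitely many immediate predecessors. Moreover $K\prec K'$ implies that $K$ has smaller class than $K'$, with two exceptions:

(a) $K=J_{n+1}$ and $K'=J_n$, where $e_{n+1}$ is non-accepting;

(b) $K$ and $K'$ are active test knots, and $K$ has the smaller level.

An infinite chain $\cdots\prec K''\prec K'\prec K$ would eventually use only (a) or only (b). The first is impossible because the run is recurrent, and the second because there are no active tests at negative levels. By K\"onig's lemma, the transitive closure of $\prec$ is a strict partial order in which each element has finitely many predecessors. So the constraint knots can be listed as $K_1,K_2,\dots$ in such a way that $K_j\prec K_i$ implies $j<i$. Then $D_{K_j}$ misses $K_1,\dots,K_{j-1}$, and Lemma 2.2 embeds $U^*$ into $\Sph$.
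\end{proof}

{\bf Remark 1.} For every $\A$, every compact subset of $\wM$ embeds into $\Sph$. Indeed, take $e_n=\iota$ for all $n$. The relation $\prec$ still has no cycles, so Lemma 2.2 applies to any finite set of constraint knots.

\begin{center}{\bf \S 4. An embedding into a compact 3-manifold gives a recurrent run}\end{center}

In this section $\wM$ is embedded into a compact 3-manifold $Y$. Passing to the orientation cover, doubling and taking a component, we assume that $Y$ is closed, oriented and connected. Shrinking $\wM$ along a $\tau$-invariant collar, we assume that $\partial\wM$ is locally flat. All the compact submanifolds used below are then tame in $Y$.

A {\it homology solid torus} is a compact connected 3-manifold $R$ with torus boundary and $\homo_1(R,\partial R)=0$. By duality it has the homology of a circle, and the kernel of $\homo_1(\partial R)\to\homo_1(R)$ is generated by a slope $\rho$. Since a solid torus is a $K(\Z,1)$, the identity of $\partial R$ extends to a map from $R$ to the solid torus with meridian $\rho$. This map is a homology isomorphism, and we call it {\it pinching}. For example, $G_K$ pinches to $N(K)$.

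We will use the following observation.
\begin{quote}
$(*)$ If $R_1,R_2,\dots$ are disjoint compact connected 3-submanifolds of $Y$ with connected boundaries, then $\homo_1(R_j,\partial R_j)=0$ for all but finitely many $j$.
\end{quote}
Indeed, let $A_j$ and $B_j$ be the images in $\homo_1(Y)$ of $\homo_1(R_j)$ and $\homo_1(Y-\Int R_j)$. Then $A_j+B_j=\homo_1(Y)$ and $\homo_1(R_j,\partial R_j)\cong\homo_1(Y)/B_j$. The subgroup generated by all the $A_j$ is generated by finitely many of them, say by $A_1,\dots,A_p$. For $j>p$ this gives $A_j\subset A_1+\dots+A_p\subset B_j$, so $B_j=\homo_1(Y)$.

{\bf Lemma 4.1} {\it There is $n_0\ge0$ with the following properties.

(1) For each component $v$ of $V$ of level at least $n_0$, the torus $\partial N(v)$ bounds a homology solid torus $R_v\subset Y$ on the side away from $\wM$. The $R_v$ are disjoint.

(2) Let $\rho(v)$ be the slope which is null-homologous in $R_v$. If $v=\tau^nv_e$ is a ring, then $\rho(v)=-1/y_e(n)$ for an integer $y_e(n)$. If $v$ is a cable, then $\rho(v)$ has odd numerator.}

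\begin{proof} (1) Suppose $p$ of the tori are non-separating in $Y$, and consider the graph dual to them. Every edge meets the vertex containing $\Int\wM$. No edge separates, so there are at most $p/2$ other vertices. Hence $p/2$ is at most the first Betti number of $Y$.

So all but finitely many of the tori separate. The regions which they bound away from $\wM$ are disjoint, since $\wM$ is connected. Now apply $(*)$.

(2) For $m>n_0$ let $Y_m$ be the closed manifold obtained from $Y$ by pinching the $G_K$ of levels $-m,\dots,m$ and the $R_v$ of levels $n_0,\dots,m$. It contains $S\times[n_0,m]$, surgered along $V$ with the slopes $\rho$. The pinching maps $Y\to Y_m\to Y_{m+1}$ identify the first homology groups.

Consider the surgered translates of $\Omega$ and of the $C_i^\pm$ of level at least $n_0$. Any finitely many of them lie disjointly in one $Y_m$, and the image of the homology of each in $\homo_1(Y)$ does not depend on $m$. So the proof of $(*)$ applies to them. For a ball with surgery slopes $p_e/q_e$ the relative homology is $\bigoplus_e\Z/p_e$, and for a solid torus it is given by (2.2). Thus (2) holds after $n_0$ is increased.
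\end{proof}

We keep the manifolds $Y_m$. In them the constraint knots of levels $-m,\dots,m$ are again knots. We always take $m$ large compared with the levels under discussion.

{\bf Lemma 4.2} {\it Let $\Gamma\subset\Int\wM$ be a non-empty finite graph which misses the bodies and the $G_K$. There is $n(\Gamma)>n_0$, independent of $m$, such that each constraint knot $K$ of level between $n(\Gamma)$ and $m$ bounds a disk in $Y_m$ which misses $\Gamma$ and all other constraint knots of levels $-m,\dots,m$.}

\begin{proof} Put $W=Y-\Int N(\Gamma)$ and $T_K=\partial G_K$. No two tori $T_K$, $T_{K'}$ are parallel in $W$. Otherwise the product region together with $G_K$ and $G_{K'}$ would be a closed 3-manifold inside $W$, which is connected and has boundary. Haken's finiteness theorem (\cite{Hk}, [J, Theorem III.20]) bounds the number of disjoint, pairwise non-parallel, closed incompressible surfaces in $W$. So $T_K$ compresses in $W$ whenever the level of $K$ is at least some $n(\Gamma)$.

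Let $W^\circ$ be $W$ with the interiors of the $G_{K'}$ of levels $-m,\dots,m$ removed. We claim that $T_K$ compresses in $W^\circ$. Choose disjoint compressing disks $\Delta_{K'}\subset W^\circ$ for all those boundary tori $T_{K'}$ which compress there. Each $G_{K'}\cup N(\Delta_{K'})$ is bounded by a sphere. Suppose $T_K$ is not among these tori. A compressing disk for $T_K$ in $W$ can be made disjoint from the spheres. It can then be made to miss the remaining boundary tori in its interior, since these are incompressible on both sides. It now lies in $W^\circ$ or in $G_K$, a contradiction.

The longitude $\lambda_K$ bounds a punctured torus in $W^\circ$, by (B1). So the compressing slope has intersection number zero with $\lambda_K$, and equals $\lambda_K$. After the $R_v$ are pinched, $\lambda_K$ is therefore null-homotopic in the complement in $Y_m$ of $\Gamma$ and the constraint knots. Dehn's lemma gives the disk.
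\end{proof}

{\bf Proposition 4.3} {\it For all large $n$ some $y_e(n)$ is non-zero. Let $e_n$ be the last such edge $e$ in the numbering of $\E$. Then, from some $n$ on, the $e_n$ form the path of a recurrent run.}

\begin{proof} Let $\Gamma=\bigcup_i(a_i\cup b_i)\times\{n_0\}$. In Steps 1 to 4 we work in $Y_m-\Gamma$, at levels $n\ge n(\Gamma)$. By Lemma 4.2 all constraint knots of these levels bound disks there.

We first note:
\begin{quote}
(4.1) Let $t\ge n_0$ be a height which misses the translates of the $C_i^\pm$. Every 1-cycle in $S_i\times\{t\}$ is rationally homologous to a cycle in $\Gamma$, within the surgered $S_i\times[n_0,t]$.
\end{quote}
For pushing a cycle down past one solid torus $C$ changes it by a multiple of $\mu$. By (2.2) and Lemma 4.1 (2), $\mu$ is a rational multiple of $\ell$, which can be pushed into a fibre below $C$.

{\bf Step 1.}\; We have $\sum_ey_e(n)=1$. In particular $e_n$ is defined.

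By (2.1), the oval of the choice knot has self-linking number $\sum_ey_e(n)-1$. If this were non-zero, $\tau^n\gamma$ would be trivial by Lemma 2.1 (2). But it has self-linking number $\pm2$.

{\bf Step 2.}\; The $e_n$ form a directed path.

Otherwise $(e_n,e_{n+1})$ has a succession knot of level $n$. Since $y_{e_n}(n)\ne0$, Lemma 2.1 (2) shows that its oval in $\Omega_{n+1}$ is trivial. But this oval has self-linking number $y_{e_{n+1}}(n+1)\ne0$.

{\bf Step 3.}\; For the cable $z=\tau^nz_i^\pm$ we have $\rho(z)=\sigma_i^\pm(e_n)$.

Apply Lemma 2.1 (2) to the slope knot of $e_n$ and $z$. Its curve $s$, which lies on a torus $T$ around $z$, is trivial with the framing given by $T$. So $s$ bounds a disk whose interior meets $T$ in circles disjoint from $s$. An innermost circle argument gives a compressing disk $\Delta\subset Y_m-\Gamma$ for $T$ of slope $\sigma_i^\pm(e_n)$. If $\Delta$ lies in the solid torus bounded by $T$, we are done.

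Suppose it lies outside. Let $\lambda$ be a curve of slope $0$ just outside $T$. Since $\sigma_i^\pm(e_n)\in\{\infty,\pm1\}$, we have $\Delta\cdot\lambda=\pm1$. On the other hand $\lambda$ is homologous to $2\ell$ outside $T$. So by (4.1) it is rationally homologous to a cycle in $\Gamma$, by a chain which misses $\partial\Delta$. This gives $\Delta\cdot\lambda=0$, a contradiction.

{\bf Step 4.}\; The path underlies a run.

Suppose $n<n'$, and that $e_n$ and $e_{n'}$ carry the tests $x_i=w$ and $x_i=w'$. By Lemma 2.1 (2), their test curves $s$ and $s'$ at these levels bound disks $\Delta$ and $\Delta'$ which miss $\Gamma$. The curve $s$ lies below $s'$, so (4.1) gives $\Delta'\cdot s=0$. Counting the endpoints of $\Delta\cap\Delta'$, we get $\Delta\cdot s'=0$.

By Step 3 we may use Lemma 2.3. Slide $s'$ down to a curve $s''$ just below $s$. The annulus swept out meets $s$ algebraically $\pm4(w+d-w')$ times, and this number equals $\pm(\Delta\cdot s'-\Delta\cdot s'')$. Again $\Delta\cdot s''=0$ by (4.1). Hence
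$$w'=w+\sum_{n\le j<n'}\delta_i(e_j).$$
So if the initial value of $x_i$ is chosen to satisfy one test of $x_i$ along the path, it satisfies all of them. A counter which is never tested may start anywhere.

{\bf Step 5.}\; The run is recurrent.

Suppose that $e_n$ is non-accepting for all $n\ge n_1$, where $n_1\ge n(\Gamma)$. The accepting edges come last in the numbering, so $y_e(n)=0$ for all of them. By Step 1 and (2.1), the oval $f_n$ of the chain knot $J_n$ has self-linking number $1$ for every $n\ge n_1$.

Let $\Gamma'\subset\Omega'_{n_1-1}$ be a small circle which misses the bodies and links $g_{n_1-1}$ once. For $n\ge n_1$ put
$$W_n=Y_m-(\Gamma'\cup J_{n_1}\cup\dots\cup J_{n-1}).$$
By Lemma 4.2, applied now to $\Gamma'$, there is $n\ge n_1$ for which $J_n$ bounds a disk in $W_n$. With $m$ fixed, take the least such $n$.

Recall that $J_n=K(s_n,f'_n)$ and $s_n=K(g_{n-1},f_n)$, where both $f'_n$ and $f_n$ have self-linking number $1$. The body of $J_n$ and the balls $\Omega'_n$, $\Omega_n$ lie in $W_n$. Two applications of Lemma 2.1 (2) show that first $s_n$, and then $g_{n-1}$, bounds a disk in $W_n$. If $n=n_1$, this contradicts the fact that $\Gamma'$ links $g_{n_1-1}$.

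So $n>n_1$. In $W_{n-1}$ the knot $g_{n-1}$ bounds two disks: the one just found, which misses $J_{n-1}$, and its flat disk. Do $+1$ surgery on $g_{n-1}$ in the pair $(W_{n-1},J_{n-1})$. Twisting along the first disk shows that the pair is unchanged up to homeomorphism. Twisting along the flat disk shows that it becomes $(W_{n-1},K(s_{n-1},f''))$, where $f''$ is $f'_{n-1}$ reframed to have self-linking number $0$. This last knot bounds a disk by Lemma 2.1 (2). Hence $J_{n-1}$ bounds a disk in $W_{n-1}$, contrary to the choice of $n$.
\end{proof}

Propositions 3.1 and 4.3 together give

{\bf Theorem 4.4} {\it For every automaton $\A$ the following are equivalent.

(1) $\A$ has a recurrent run.

(2) $\widetilde E(L(\A))$ embeds into $\Sph$.

(3) $\widetilde E(L(\A))$ embeds into some compact 3-manifold.\hfill\qedsymbol}

\begin{center}{\bf \S 5. Question 2 has no algorithmic answer}\end{center}

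A {\it tree} is a set of finite sequences of natural numbers which is closed under taking initial segments. We use two classical facts. By Kleene's normal form [R, Chap. 16], for each $\Sigma^1_1$ set $\Lambda\subset\N$ there are trees $\mathcal T_w$, computable uniformly in $w$, such that $w\in\Lambda$ if and only if $\mathcal T_w$ has an infinite branch. By [M, Chap. 11], every computable function is computed by a program with finitely many registers holding natural numbers, whose instructions are ``increase $x_i$'' and ``if $x_i=0$ jump, otherwise decrease $x_i$''.

{\bf Lemma 5.1} {\it For any uniformly computable trees $\mathcal T_w$ there are automata $\A_w$, identical except for the constant $w$ in one test, such that $\A_w$ has a recurrent run if and only if $\mathcal T_w$ has an infinite branch. A branch can be computed from any recurrent run.}

\begin{proof} Our automata can test that $x_i=0$. They can also check that $x_i>0$, using a spare counter $x_r$ and the following routine. Test $x_r=0$. Move one unit from $x_i$ to $x_r$, and repeat this any number of times. Test $x_i=0$. Move any number of units back. Test $x_r=0$. Starting from $x_r=0$, the routine can be completed exactly when $x_i>0$, and it then leaves all counters as they were. So any register program can be made part of an automaton.

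Code the finite sequences bijectively by positive integers. The automaton $\A_w$ repeats the following round.

(i) Cross an accepting edge, the only one of $\A_w$. Check that $x_1>0$ and that the other counters are zero. Let $u$ be the sequence coded by $x_1$.

(ii) Increase $x_2$ any number of times and test $x_2=w$. Increase $x_3$ any number of times, say $j$ times.

(iii) Run a fixed register program which decides whether the extended sequence $(u,j)$ lies in $\mathcal T_{x_2}$. If not, the program enters a vertex with no outgoing edge. If so, it puts the code of $(u,j)$ into $x_1$ and clears the other counters.

A recurrent run completes infinitely many rounds. The sequences coded by $x_1$ at the ends of the completed rounds extend one another and lie in $\mathcal T_w$, so they form a branch. Conversely, a branch tells us which $j$ to choose in each round, starting from the empty sequence.
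\end{proof}

In the next statement a pair $(M,\phi)$ is given by a triangulation and a simplicial cocycle.

{\bf Theorem 5.2} {\it There are an integer $c$, a $\Sigma^1_1$-complete set $\Lambda\subset\N$ and a computable sequence of $c$-component links $L_w\subset\Sph$ such that $\widetilde E(L_w)$ embeds into $\Sph$ if $w\in\Lambda$, and embeds into no compact 3-manifold if $w\notin\Lambda$.

Each of the following problems about a pair $(M,\phi)$ is $\Sigma^1_1$-complete, and in particular undecidable. Each remains so for the covers $\widetilde E(L)$ of $c$-component links.

(1) Does $\wM$ embed into some compact 3-manifold?

(2) Does $\wM$ embed into $Y$? Here $Y$ is $\Sph$ or any other fixed non-empty compact 3-manifold.}

\begin{proof} Take any $\Sigma^1_1$-complete set $\Lambda$, apply Lemma 5.1 to its trees, and put $L_w=L(\A_w)$. The numbers of edges and counters do not depend on $w$. So the first statement follows from Proposition 2.4 and Theorem 4.4.

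An embedding of the non-compact $\widetilde E(L_w)$ into $\Sph$ misses a point, so it gives an embedding into every 3-manifold. Hence $\Lambda$ reduces to both problems.

It remains to see that the problems are $\Sigma^1_1$. By invariance of domain and a collar, $\wM$ embeds into $Y$ if and only if there is a continuous injection $\wM\to Y$. Exhaust $\wM$ by a computable sequence of finite subcomplexes. A continuous injection is described by one function $\N\to\N$, which lists approximations to its values at the rational points, together with moduli of continuity and of injectivity on each subcomplex. That a function is such a description is an arithmetical condition. For (1), one also quantifies over the triangulation of $Y$, which is a finite object.
\end{proof}

\begin{center}{\bf \S 6. A remark on links with Property $IE$}\end{center}

The embeddings found in \cite{JNWZ} for genus 1 knots come from iterating one homeomorphism of $\Sph$. For links, an embedding may exist without having any such description.

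{\bf Corollary 6.1} {\it (1) There is a link $L$ with Property $IE$ such that, for every embedding of $\widetilde E(L)$ into a compact 3-manifold $Y$, no power $\tau^p$ with $p\ge1$ extends to a homeomorphism of $Y$. In particular $L$ does not have Property $DIE$.

(2) There is a link $L$ with Property $IE$ such that $\widetilde E(L)$ has no computable PL embedding into $\R^3$.

(3) There is a link which has Property $IE$ if and only if ZFC is consistent.}

In (2) an embedding is {\it computable} if an algorithm gives, for each simplex of a triangulation lifted from $E(L)$, a rational subdivision on which the embedding is linear, and the rational images of its vertices.

\begin{proof} (1) Let $\A$ repeat this round: cross an accepting edge, check $x_1>0$ by the routine in Lemma 5.1, and increase $x_1$. It has a recurrent run, so $L=L(\A)$ has Property $IE$. In any recurrent run the rounds get longer and longer, so its path is not eventually periodic.

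Suppose a homeomorphism $\psi$ of $Y$ extends $\tau^p$. This property survives the modifications made at the beginning of \S 4. Then $\psi(R_v)=R_{\tau^pv}$ for all $v$ of large level, so $y_e(n+p)=y_e(n)$ for large $n$. The path in Proposition 4.3 is therefore eventually periodic, a contradiction.

(2) Apply Lemma 5.1 to a computable tree which has infinite branches but no computable one, and let $L$ be the resulting link. It has Property $IE$. From a computable embedding into $\R^3\subset\Sph$ we could compute the homology of each $R_v$, and hence the slopes $\rho(v)$. The run in Proposition 4.3 would then be computable, and so would a branch of the tree.

(3) Use the tree which contains the sequence of $n$ zeros if ZFC has no proof of a contradiction of length at most $n$, and contains nothing else.
\end{proof}

\end{document}
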